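\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}
\newcommand{\ep}{\varepsilon}
\newcommand{\cd}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\step}[1]{\par\medskip\noindent{\bf #1.}\ }
\newcommand{\pf}[1]{\par\medskip\noindent{\bf #1:}\ }
\newcommand{\done}{\hfill$\square$\par\medskip}

\begin{document}

\title{A Short Proof of Partial Boundary Regularity\\ for the MHD System}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive the Vyalov--Shilkin regularity theorems for the MHD system near a flat
wall from two elementary inequalities between scales. The argument uses no
compactness, no bootstrap of decay rates and no separate interior theory.
\end{abstract}

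\section{Introduction}

Let $\Omega\subset\R^3$ be a bounded domain of class $C^2$ with outer normal $\nu$,
and let $Q_T=\Omega\times(0,T)$. The velocity $v$, the magnetic field $H$ and the
pressure $p$ of an incompressible conducting fluid obey in $Q_T$ the equations
\begin{align}
&\cd_t v-\Delta v+\nabla p=\rot H\times H-(v\cdot\nabla)v, &&\dv v=0,\label{eqv}\\
&\cd_t H+\rot\rot H=\rot(v\times H), &&\dv H=0.\label{eqH}
\end{align}
At a rigid, perfectly conducting wall one requires
\[
v=0,\qquad H\cdot\nu=0,\qquad \rot H\times\nu=0 .
\]
Throughout, $U=(v,H)$ is regarded as one vector with six components. We work with
the solutions introduced in \cite{VS} and list only the properties that we need.

\medskip\noindent{\bf Definition:} Let $\Gamma\subset\cd\Omega$. A triple $(v,H,p)$
is a {\it boundary suitable weak solution} near $\Gamma$ if
\begin{itemize}
\item[1)] $U\in L_{2,\infty}(Q_T)\cap W^{1,0}_2(Q_T)$, \
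$v\in W^{2,1}_{\frac98,\frac32}(Q_T)$, \
$p\in L_{\frac32}(Q_T)\cap W^{1,0}_{\frac98,\frac32}(Q_T)$;
\item[2)] $\dv v=\dv H=0$, and the traces of $v$ and $H\cdot\nu$ on $\cd\Omega$ vanish;
\item[3)] \eqref{eqv} holds almost everywhere, and
\[
\int_{Q_T}\big(-H\cdot\cd_t\psi+\rot H\cdot\rot\psi-(v\times H)\cdot\rot\psi\big)=0
\]
for smooth $\psi$ that are tangent to $\cd\Omega$ and vanish near $t=0$ and $t=T$;
\item[4)] whenever $x_0\in\Gamma$, $R^2\le t_0\le T$, and
$0\le\zeta\in C_0^\infty(B(x_0,R)\times(t_0-R^2,t_0])$ has
$\cd\zeta/\cd\nu=0$ on $\cd\Omega$, we have for a.e.\ $t<t_0$
\begin{equation}\label{LEI}
\begin{split}
&\int_\Omega\zeta|U|^2(x,t)\,dx
+2\int_0^t\!\!\int_\Omega\Big(\zeta|\nabla v|^2+\zeta|\rot H|^2
+H\otimes H:\nabla^2\zeta\Big)\\
&\quad\le\int_0^t\!\!\int_\Omega\Big(|U|^2(\cd_t\zeta+\Delta\zeta)
+(|v|^2+2p)\,v\cdot\nabla\zeta\\
&\hspace{5.5cm}+2(v\times H)\cdot(\nabla\zeta\times H)\Big).
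\end{split}
\end{equation}
\end{itemize}
In \cite{VS} inequality \eqref{LEI} is written with a supremum in time. For the test
functions used below either form yields \eqref{LEI2}, which is all we take from it.
Subtracting a function $b\in L_{3/2}(0,T)$ of time from $p$ preserves 1)--4).

The space $L_{s,l}(G)$ on a cylinder $G$ has exponent $s$ in $x$ and $l$ in $t$. Its
norm is $\|\cdot\|_{s,l,G}$, or $\|\cdot\|_{s,G}$ if $s=l$, and we omit $G$ when it is
clear. The space $W^{1,0}_{s,l}$ consists of the functions with
$u,\nabla u\in L_{s,l}$. In $W^{2,1}_{s,l}$ we also require
$\nabla^2u,\cd_tu\in L_{s,l}$. H\"older continuity refers to the parabolic metric, and
$[u]_{\alpha,G}$ is the corresponding seminorm. The letter $c$ stands for absolute
constants.

\section{Main Results}

For $z=(x,t)$ with $x_3\ge0$ put
\[
\begin{gathered}
B^+(x,r)=B(x,r)\cap\{y_3>0\},\\
Q(z,r)=B(x,r)\times(t-r^2,t),\qquad Q^+(z,r)=B^+(x,r)\times(t-r^2,t).
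\end{gathered}
\]
The centre may lie above the wall. We drop $z=0$ and $r=1$ from the notation.

From now on $\Gamma$ is the relatively open plane part of $\cd\Omega$, and $(v,H,p)$
is a boundary suitable weak solution near $\Gamma$. Near a point
$z_0=(x_0,t_0)\in\Gamma\times(0,T]$ we use coordinates in which the wall is
$\{x_3=0\}$. We call $Q^+(z_0,R)$ {\it flat} if it is contained in $Q_T$ and the plane
face of $B^+(x_0,R)$ lies in $\cd\Omega$.

\begin{theorem}\label{A}
There is an absolute constant $\ep_*>0$ such that, if $Q^+(z_0,r_0)$ is flat and
\begin{equation}\label{small}
\frac1{r_0^2}\int_{Q^+(z_0,r_0)}\big(|v|^3+|H|^3+|p|^{3/2}\big)<\ep_*,
\end{equation}
then $v$ and $H$ are H\"older continuous with exponent $\frac13$ on
$\overline{Q^+(z_0,r_0/2)}$.
\end{theorem}

\begin{theorem}\label{B}
There is an absolute constant $c_*\in(0,1)$ for which the following holds. Let $K>0$,
$\ep_0(K)=c_*(1+K)^{-3}$ and $z_0\in\Gamma\times(0,T]$. If
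\[
\limsup_{r\to0}\frac1r\int_{Q^+(z_0,r)}|\nabla H|^2<K^2,\qquad
\limsup_{r\to0}\frac1r\int_{Q^+(z_0,r)}|\nabla v|^2<\ep_0(K)^2,
\]
then $v$ and $H$ are H\"older continuous in a neighbourhood of $z_0$ relative to
$\overline\Omega\times(0,T]$.
\end{theorem}

\begin{theorem}\label{C}
There is a relatively closed set $\Sigma\subset\Gamma\times(0,T]$ of one-dimensional
parabolic Hausdorff measure zero such that $v$ and $H$ are H\"older continuous near
every other point of $\Gamma\times(0,T]$.
\end{theorem}

These are the three main theorems of Vyalov and Shilkin
\cite[Theorems 2.1--2.3]{VS}, with $\ep_0(K)$ made explicit and with $\Sigma$ understood
as a set in space-time. Their Navier--Stokes prototypes are due to Caffarelli, Kohn and
Nirenberg \cite{CKN} in the interior and to Seregin \cite{S02} at the boundary; see the
survey \cite{SS}, and \cite{Li} for a recent approach through weak--strong uniqueness.
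Interior partial regularity for the MHD system was proved by He and Xin \cite{HX}.

In \cite{VS}, Theorem \ref{A} comes from a blow-up argument, a regularity theorem for
the coupled linearized system, and the interior theory. Theorem \ref{B} further
requires $L_{1,\infty}$ and Morrey bounds for $H$ and several successive iterations.
Kang and Kim \cite{KK} obtained criteria involving only $v$, with time exponents larger
than $2$; they also use compactness. Closest to our argument is the compactness-free
proof of Gu \cite{Gu}, written in four dimensions and based on the scheme of Dong and Gu
\cite{DG} (see also \cite{DW}). There one first proves a weak decay estimate, then
bootstraps its rate, and finally applies parabolic regularity to reach Campanato's
criterion.

Our tools are not new. The reflection of $H$ is taken from \cite{VS} and the splitting
of the Stokes system from \cite{S02}. The backward heat kernel as a test function goes
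back to \cite{Sch,CKN} and is applied to the MHD system in \cite{Gu}. The
simplification lies in the choice of what to iterate. We put the oscillations of $U$
and $p$, together with $\nabla U$, into one functional $W$. The linear part of the
estimate for $W$ then involves only $W$, and the energy norm $Y$ enters quadratically.
Hence $W$ can be added to $Y^2$. Both decay faster than $r$, even though $H$ need not
vanish on the wall, and this is already Campanato's condition. So one iteration proves
Theorem \ref{A}. The same two estimates, added with different weights, prove
Theorem \ref{B}.

Section 3 removes the operator $\rot$ from the problem. Section 4 states the linear
Stokes and heat estimates, our only input from the theory of differential equations.
The two inequalities between scales are proved in Section 5. We deduce Theorem \ref{A}
in Section 6, and Theorems \ref{B} and \ref{C} in Section 7.

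\section{Reflection and the Local Energy Inequality}

Fix a flat $Q^+(z_0,R)$. (If $\Omega$ also meets the lower half of $B(x_0,R)$, it does
so away from the plane face, and test functions are cut off there.) For $a\in\R^3$ write
$a^*=(a_1,a_2,-a_3)$. To {\it reflect} a vector field $a$ means to extend it to $x_3<0$
by $a(x^*,t)=a(x,t)^*$. Put
\[
f=\rot H\times H-(v\cdot\nabla)v,\qquad g=\rot(v\times H)=(H\cdot\nabla)v-(v\cdot\nabla)H,
\]
so that $|f|+|g|\le c|U||\nabla U|$. We reflect $H$ and $g$ and keep their names. Since
$H_3=0$ on the wall, $H\in W^{1,0}_2(Q(z_0,R))$ and $\dv H=0$ there.

\begin{theorem}\label{refl}
In the sense of distributions,
\begin{equation}\label{heat}
\cd_tH-\Delta H=g\quad\text{in }Q(z_0,R).
\end{equation}
If $0\le\zeta\in C_0^\infty(B(x_0,R)\times(t_0-R^2,t_0])$ is even in $x_3$, $t_1\le t_0$
and $b\in L_{3/2}(0,T)$, then
\begin{equation}\label{LEI2}
\begin{split}
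&\esssup_{t<t_1}\int\zeta|U|^2dx+\iint\zeta|\nabla U|^2\\
&\qquad\le c\iint\Big(|U|^2|\cd_t\zeta+\Delta\zeta|
+\big(|U|^2+|p-b|\big)|v||\nabla\zeta|\Big),
\end{split}
\end{equation}
where the integrals extend over $x\in B^+(x_0,R)$ and $t<t_1$.
\end{theorem}

\pf{Proof}
\step1 Let $a\in W^1_2(B^+(x_0,R))$ vanish near the sphere, with $a_3=0$ on the wall.
For a.e.\ $t$,
\begin{equation}\label{null}
\int_{B^+(x_0,R)}\cd_iH_j\,\cd_ja_i\,dx=0 .
\end{equation}
Indeed, after reflecting $a$ this is half of the integral over the whole ball, which
vanishes because $\dv H=0$. Recall also that
$\rot H\cdot\rot a=\nabla H:\nabla a-\cd_iH_j\,\cd_ja_i$.

\step2 Given $\varphi\in C_0^\infty(Q(z_0,R);\R^3)$, use
$\psi(x,t)=\varphi(x,t)+\varphi(x^*,t)^*$ in 3). By \eqref{null} we may replace
$\rot H\cdot\rot\psi$ with $\nabla H:\nabla\psi$. Since $v=0$ on the wall, we may
replace $(v\times H)\cdot\rot\psi$ with $g\cdot\psi$. The result is \eqref{heat} tested
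with $\varphi$.

\step3 Taking $a=\zeta H$ in \eqref{null} and integrating by parts, we get
\[
\int\zeta\big(|\nabla H|^2-|\rot H|^2\big)dx
=-\int H_i\,\cd_iH_j\,\cd_j\zeta\,dx=\int H\otimes H:\nabla^2\zeta\,dx .
\]
So the second integrand in \eqref{LEI} can be replaced by $\zeta|\nabla U|^2$. As
$\int v\cdot\nabla\zeta\,dx=0$, inequality \eqref{LEI2} follows.\done

\section{Linear Estimates}

We quote maximal regularity from \cite{GS,Sol}.

\begin{theorem}\label{maxreg}
Let $1<s,l<\infty$ and $F\in L_{s,l}(\R^3_+\times(-1,0))$. The problem
\[
\cd_tu-\Delta u+\nabla q=F,\quad\dv u=0,\quad u|_{x_3=0}=0,\quad u|_{t=-1}=0
\]
has a solution with
$\|u\|_{W^{2,1}_{s,l}}+\|\nabla q\|_{s,l}\le C(s,l)\|F\|_{s,l}$. The same bound for $u$
holds for the problem $\cd_tu-\Delta u=F$ in $\R^3\times(-1,0)$, $u|_{t=-1}=0$.
\end{theorem}

For homogeneous equations we use the seminorm
\[
\langle u,q\rangle_G=[u]_{\frac12,G}+\|\nabla^2u\|_{18,\frac32,G}
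+\|\nabla q\|_{18,\frac32,G}.
\]

\begin{theorem}\label{local}
{\rm(i)} Let $u\in W^{2,1}_{\frac98,\frac32}(Q^+)$ and
$q\in W^{1,0}_{\frac98,\frac32}(Q^+)$ satisfy $\cd_tu-\Delta u+\nabla q=0$, $\dv u=0$
and $u|_{x_3=0}=0$. Then
\[
\langle u,q\rangle_{Q^+(1/2)}\le c\big(\|\nabla u\|_{\frac32,Q^+}+\|q\|_{\frac32,Q^+}\big).
\]
{\rm(ii)} Let $u\in W^{1,0}_{3/2}(Q)$ and $q\in L_{3/2}(Q)$ satisfy
$\cd_tu-\Delta u+\nabla q=0$ and $\Delta q=0$. Then the same estimate holds with $Q$ in
place of $Q^+$.
\end{theorem}

\pf{Proof} Part (i) is Seregin's linear estimate \cite{S00}; see
\cite[Theorems 2.3 and 2.4]{SS} with $s=\frac98$, $l=\frac32$, $m=18$.

In (ii), harmonicity gives
$\|\nabla q\|_{18,\frac32,Q(3/4)}\le c\|q\|_{\frac32,Q}$. Let $w$ be the solution of the
heat equation from Theorem \ref{maxreg} with right-hand side
$-\mathbf 1_{Q(3/4)}\nabla q$. Its norm in $W^{2,1}_{18,3/2}$ is at most
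$c\|q\|_{\frac32,Q}$, and this space is imbedded in the H\"older space of exponent
$2-\frac3{18}-\frac43=\frac12$. The difference $u-w$ is caloric in $Q(3/4)$. Hence its
derivatives $\nabla$, $\nabla^2$ and $\cd_t=\Delta$ are bounded on $Q(1/2)$ by
$c\|\nabla(u-w)\|_{\frac32,Q(3/4)}$.\done

\section{Estimates of Scale-Invariant Functionals}

Let $z=(x,t)$ with $x_3\ge0$ and $Q(z,r)\subset Q(z_0,R)$. Denote by $(U)_{z,r}$ the mean
over $Q^+(z,r)$ and by $[p]_{x,r}(t)$ the mean over $B^+(x,r)$. With all norms taken
over $Q^+(z,r)$, set
\begin{align*}
N(z,r)&=r^{-1/2}\|\nabla U\|_2,\\
Y(z,r)&=r^{-1/2}\big(\|U\|_{2,\infty}^2+\|\nabla U\|_2^2\big)^{1/2},\\
V(z,r)&=r^{-1/2}\|\nabla v\|_2+r^{-3/2}\|v\|_2,\\
W(z,r)&=r^{-7/3}\|U-(U)_{z,r}\|_{\frac32}
+r^{-4/3}\big(\|\nabla U\|_{\frac32}+\|p-[p]_{x,r}\|_{\frac32}\big).
\end{align*}
These quantities are invariant under the scaling $U\mapsto\lambda U(\lambda x,\lambda^2t)$,
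$p\mapsto\lambda^2p(\lambda x,\lambda^2t)$. Clearly $N\le Y$ and $V\le2Y$.

Each set $B^+(x,r)$ is convex and contains a ball of radius $r/2$. Therefore the
Sobolev and Poincar\'e inequalities on it, as well as
\begin{equation}\label{interp}
\|\nabla w\|_{\frac32}\le c\big(r\|\nabla^2w\|_{\frac32}+r^{-1}\|w\|_{\frac32}\big),
\end{equation}
hold with constants independent of $x$. For $r=1$ we have $\|U\|_{6,2}\le cY$ and
$\|v\|_{6,2}\le cV$. Interpolating with $L_{2,\infty}$ and using H\"older's inequality,
we find
\begin{equation}\label{holder}
\begin{gathered}
\|U\|_3\le cY,\qquad \|v\|_3\le c(VY)^{1/2},\\
\int_{Q^+(z,1)}|v||U|^2\le\|v\|_{6,2}\|U\|_{3,2}\|U\|_{2,\infty}\le cVY^2,\\
\big\||U||\nabla U|\big\|_{\frac98,\frac32}\le\|\nabla U\|_2\|U\|_{\frac{18}7,6}
\le cN\|U\|_{2,\infty}^{2/3}\|U\|_{6,2}^{1/3}\le cNY.
\end{gathered}
\end{equation}

\begin{theorem}\label{two}
There is an absolute constant $c_0\ge1$ such that for all $\theta\in(0,\frac1{16}]$
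\begin{align}
Y(z,\theta r)^2&\le c_0\theta^2Y^2+c_0\theta^{-2}\big(VY^2+(VY)^{1/2}W\big),\label{Y}\\
W(z,\theta r)&\le c_0\theta^{3/2}W+c_0\theta^{-7/3}NY,\label{W}
\end{align}
where the functionals on the right are evaluated at $(z,r)$.
\end{theorem}

We may assume that $r=1$, $z=(x,0)$ and $[p]_{x,1}=0$. Note that the mirror image of the
part of $B(x,1)$ below the wall lies in $B^+(x,1)$.

\pf{Proof of \eqref{Y}} Take $\chi\in C_0^\infty(B(x,1)\times(-1,0])$ with
$0\le\chi\le1$ and $\chi=1$ on $Q(z,\frac12)$. For $t\le0$ put
\[
\varphi(y,t)=\frac{\theta^2\chi(y,t)}{(\theta^2-t)^{3/2}}
\exp\Big(-\frac{|y-x|^2}{4(\theta^2-t)}\Big),\qquad
\zeta(y,t)=\varphi(y,t)+\varphi(y^*,t).
\]
(Later times play no role; there we cut $\varphi$ off before the pole.) The factor
multiplying $\theta^2\chi$ solves the backward heat equation. Outside $Q(z,\frac12)$ it
is bounded, together with its gradient, uniformly in $\theta$. Hence
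\[
\zeta\ge(c\theta)^{-1}\ \text{ on }Q(z,\theta),\qquad
|\cd_t\zeta+\Delta\zeta|\le c\theta^2,\qquad|\nabla\zeta|\le c\theta^{-2}.
\]
Above the wall, $\zeta$ vanishes outside $B^+(x,1)$. So \eqref{LEI2} gives
\[
Y(z,\theta)^2\le c\theta^2\int_{Q^+(z,1)}|U|^2
+c\theta^{-2}\int_{Q^+(z,1)}\big(|U|^2+|p|\big)|v|.
\]
Now use \eqref{holder} and $\|p\|_{3/2}\le W$.\done

\pf{Proof of \eqref{W}}
\step1 Apply Theorem \ref{maxreg} with $s=\frac98$, $l=\frac32$. Let $(\hat v,\hat p)$
solve the Stokes problem with right-hand side $f\,\mathbf 1_{Q^+(z,1)}$, normalized by
$[\hat p]_{x,1}=0$. Let $\hat H$ solve the heat equation with right-hand side
$g\,\mathbf 1_{Q(z,1)}$, and put $\hat U=(\hat v,\hat H)$. By \eqref{holder} and the
imbedding $W^1_{9/8}\subset L_{3/2}$,
\begin{equation}\label{hat}
\|\hat v\|_{W^{1,0}_{3/2}(Q^+(z,1))}+\|\hat p\|_{\frac32,Q^+(z,1)}
+\|\hat H\|_{W^{1,0}_{3/2}(Q(z,1))}\le cNY .
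\end{equation}
Thus $(\hat U,\hat p)$ contributes at most $c\theta^{-7/3}NY$ to $W(z,\theta)$.

\step2 Put $\tilde U=(\tilde v,\tilde H)=U-\hat U$, $\tilde p=p-\hat p$ and $M=W+NY$. By
\eqref{hat},
\[
\|\nabla\tilde v\|_{\frac32,Q^+(z,1)}+\|\tilde p\|_{\frac32,Q^+(z,1)}
+\|\nabla\tilde H\|_{\frac32,Q(z,1)}\le cM .
\]
We claim that
\begin{equation}\label{tilde}
\langle\tilde U,\tilde p\rangle_{Q^+(z,1/16)}\le cM .
\end{equation}
By \eqref{heat}, $\tilde H$ is caloric in $Q(z,1)$, so Theorem \ref{local}(ii) applies to
it with $q=0$. The pair $(\tilde v,\tilde p)$ solves the homogeneous Stokes system in
$Q^+(z,1)$, and $\tilde v$ vanishes on the wall. If $x_3\ge\frac18$, apply
Theorem \ref{local}(ii) in $Q(z,\frac18)$, where $\tilde p$ is harmonic. If
$x_3<\frac18$, let $z'$ be the projection of $z$ onto the wall. Apply
Theorem \ref{local}(i) in $Q^+(z',\frac12)\subset Q^+(z,1)$, and observe that
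$Q^+(z,\frac1{16})\subset Q^+(z',\frac14)$. This proves \eqref{tilde}.

\step3 By \eqref{tilde} and H\"older's inequality, on $Q^+(z,\theta)$ we have
\[
\|\tilde U-(\tilde U)_{z,\theta}\|_{\frac32}\le c\theta^{\frac{10}3+\frac12}M,\qquad
\|\nabla^2\tilde U\|_{\frac32}+\|\nabla\tilde p\|_{\frac32}\le c\theta^{\frac{11}6}M .
\]
Inequality \eqref{interp} for $\tilde U-(\tilde U)_{z,\theta}$ and Poincar\'e's inequality
for $\tilde p$ then give
\[
\|\nabla\tilde U\|_{\frac32}+\|\tilde p-[\tilde p]_{x,\theta}\|_{\frac32}
\le c\theta^{\frac{17}6}M .
\]
So $(\tilde U,\tilde p)$ contributes at most $c\theta^{3/2}M$ to $W(z,\theta)$. Together
with Step 1 this proves \eqref{W}.\done

\section{The Decay Estimate and the Proof of Theorem \ref{A}}

For the rest of the paper we fix $\theta=(4c_0)^{-6}$. Let $\Phi=Y^2+\theta^4W$.

\begin{theorem}\label{decay}
If $\Phi(z,r)\le\theta^{15}$, then $\Phi(z,\theta r)\le\theta^{4/3}\Phi(z,r)$.
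\end{theorem}

\pf{Proof} Add $\theta^4$ times \eqref{W} to \eqref{Y} and use $N\le Y$, $V\le2Y$. This
gives
\begin{align*}
\Phi(z,\theta r)&\le c_0(\theta^2+\theta^{5/3})Y^2+c_0\theta^{3/2}\theta^4W
+2c_0\theta^{-2}Y(Y^2+W)\\
&\le2c_0\big(\theta^{3/2}+\theta^{-6}\Phi^{1/2}\big)\Phi
\le4c_0\theta^{3/2}\Phi=\theta^{4/3}\Phi .
\end{align*}
\done

\pf{Proof of Theorem \ref{A}}
\step1 Normalize $z_0=0$, $r_0=1$, and let $\ep_*\le1$. Use \eqref{LEI2} with $b=0$ and a
fixed even cut-off function equal to $1$ on $Q(\frac34)$. By \eqref{small} and H\"older's
inequality, the right-hand side is at most $c\ep_*^{2/3}$. For every
$z\in\overline{Q^+(1/2)}$ we have $Q(z,\frac14)\subset Q(\frac34)$, and therefore
\[
Y(z,\tfrac14)\le c\ep_*^{1/3},\qquad
W(z,\tfrac14)\le cY(z,\tfrac14)+c\|p\|_{\frac32,Q^+}\le c\ep_*^{1/3}.
\]
Choose $\ep_*$ so that $\Phi(z,\frac14)\le\theta^{15}$.

\step2 By Theorem \ref{decay} and induction, $\Phi(z,r)\le cr^{4/3}$ for $r=\theta^k/4$,
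$k\ge0$. For these radii
\[
\frac1{|Q^+(z,r)|}\int_{Q^+(z,r)}|U-(U)_{z,r}|\le\frac cr\,W(z,r)\le cr^{1/3}.
\]
After enlarging $c$, the left-hand side is at most $cr^{1/3}$ for all $r\le\frac14$.

\step3 This is Campanato's condition \cite{Ca}, and we recall how it is used. Summing
over dyadic radii shows that $(U)_{z,r}$ converges as $r\to0$, with error at most
$cr^{1/3}$. The limit is a representative of $U$. Let
$z,z'\in\overline{Q^+(1/2)}$ with $t'\le t$ and
$\rho=|x-x'|+|t-t'|^{1/2}\le\frac18$. Then $Q^+(z',\rho)\subset Q^+(z,2\rho)$, so the
means over these sets differ by at most $c\rho^{1/3}$. Hence
$|U(z)-U(z')|\le c\rho^{1/3}$.\done

\section{The CKN Condition and the Singular Set}

\pf{Proof of Theorem \ref{B}}
\step1 Put $L=1+K$ and $\ep=c_*L^{-3}$. All functionals are now centred at $z_0$. Since
$v$ vanishes on the wall, $\|v\|_{2,Q^+(z_0,r)}\le cr\|\nabla v\|_{2,Q^+(z_0,r)}$. So
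there is $r_1>0$ with $V(r)\le c\ep$ and $N(r)\le L$ for $r\le r_1$. By our choice of
$\theta$, estimate \eqref{Y} and the square of \eqref{W} give for these $r$
\[
Y(\theta r)^2\le\big(\tfrac18+c_1\ep\big)Y^2+c_1(\ep Y)^{1/2}W,\qquad
W(\theta r)^2\le\tfrac14W^2+c_1L^2Y^2,
\]
with an absolute constant $c_1$.

\step2 Let $\mu=(8c_1L^2)^{-1}$ and $\Psi=Y^2+\mu W^2$. By Young's inequality,
\[
c_1(\ep Y)^{1/2}W\le\tfrac14\mu W^2+c_1^2\mu^{-1}\ep Y
\le\tfrac14\mu W^2+\tfrac18Y^2+cL^4\ep^2 .
\]
If $c_1c_*\le\frac18$, we conclude that
\[
\Psi(\theta r)\le\tfrac12\Psi(r)+cL^4\ep^2,\qquad r\le r_1 .
\]
Hence $\Psi(\rho)\le cL^4\ep^2$ for $\rho=\theta^kr_1$ with $k$ large. It follows that
$Y(\rho)+W(\rho)\le cL^3\ep=cc_*$.

\step3 Put $b=[p]_{x_0,\rho}$. By \eqref{holder},
\[
\frac1{\rho^2}\int_{Q^+(z_0,\rho)}\big(|v|^3+|H|^3+|p-b|^{3/2}\big)
\le c\big(Y(\rho)^3+W(\rho)^{3/2}\big)<\ep_*,
\]
provided the absolute constant $c_*$ is small enough. If $t_0<T$, this strict inequality
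persists when $t_0$ is slightly increased. Theorem \ref{A}, applied to $(v,H,p-b)$, now
gives H\"older continuity in a full relative neighbourhood of $z_0$.\done

\pf{Proof of Theorem \ref{C}} We use the covering argument of \cite{CKN}. Let $\Sigma$ be
the set of points of $\Gamma\times(0,T]$ near which $U$ is not H\"older continuous. It is
relatively closed. Put $\kappa=\ep_0(1)^2/2$ and fix $\delta>0$. By Theorem \ref{B} with
$K=1$, every $z\in\Sigma$ admits $r<\delta$ such that
$\int_{Q(z,r)\cap Q_T}|\nabla U|^2>\kappa r$.

Vitali's lemma selects disjoint cylinders $Q(z_i,r_i)$ of this kind such that the sets
$B(x_i,5r_i)\times(t_i-25r_i^2,t_i+25r_i^2)$ cover $\Sigma$. For
$G_\delta=Q_T\cap\bigcup_iQ(z_i,r_i)$ we have
\[
\kappa\sum_ir_i\le\int_{G_\delta}|\nabla U|^2,\qquad
|G_\delta|\le c\delta^4\sum_ir_i\le c\kappa^{-1}\delta^4\|\nabla U\|_{2,Q_T}^2 .
\]
Thus $|G_\delta|\to0$ as $\delta\to0$. By absolute continuity of the integral,
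$\sum_ir_i\to0$, and so $\Sigma$ has one-dimensional parabolic Hausdorff measure
zero.\done

\end{document}
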